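\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\FOPT}{\mathrm{fopt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rnd}[1]{\lfloor #1\rfloor_{\xi}}

\title{Optimal Average Sensitivity of the Knapsack Problem\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average sensitivity of an algorithm measures how many elements of its output change when a random item is deleted from its input.
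Kumabe and Yoshida (ESA'22) gave a $(1-\epsilon)$-approximation algorithm for the knapsack problem with average sensitivity $O(\epsilon^{-1}\log\epsilon^{-1})$, together with a lower bound of $\Omega(\epsilon^{-1})$.

We close this gap with an algorithm of average sensitivity $O(\epsilon^{-1})$.
It runs in $O(n\log n+n\epsilon^{-2})$ time on $n$ items, and its output is a $(1-\epsilon)$-approximation with probability one.
We then determine the optimal average sensitivity for any number $d$ of knapsack constraints: it is $\Theta(\min\{n,d/\epsilon\})$ for all $n$, all $d$, and all $\epsilon$ below an absolute constant.
Randomness is necessary, as every deterministic constant-factor approximation algorithm has average sensitivity $\Omega(n)$ already for $d=1$.
As an application, we maintain a $(1-\epsilon)$-approximate knapsack solution under random-order arrivals with expected recourse $O(\epsilon^{-1})$ and expected update time $O(\epsilon^{-2}\log n)$.
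\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

An instance of the \emph{$d$-dimensional knapsack problem} is a set $V$ of $n$ items, where item $i$ has a value $v(i)>0$ and a weight vector $w(i)\in[0,1]^d$.
For $S\subseteq V$, write $v(S)$ and $w(S)$ for the total value and weight.
The set $S$ is \emph{feasible} if every coordinate of $w(S)$ is at most $1$, and $\OPT(V)$ is the largest value of a feasible set.
The case $d=1$, with positive weights, is the ordinary \emph{knapsack problem}.
A randomized algorithm is an \emph{$\alpha$-approximation algorithm} if it always outputs a feasible set and the expected value of that set is at least $\alpha\cdot\OPT(V)$.

These problems model the allocation of one or several limited resources.
The list of candidates in such an allocation is seldom final, and the withdrawal of one candidate should not overturn many other decisions.
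Average sensitivity~\cite{MY19,VY21} quantifies this requirement.
The \emph{earth mover's distance} $\EM(\mathcal S,\mathcal S')$ between two distributions on sets is the minimum of $\E|S\triangle S'|$ over all couplings of $S\sim\mathcal S$ and $S'\sim\mathcal S'$.
Let $\cA(V)$ be the output distribution of an algorithm $\cA$ on $V$, and abbreviate $V\setminus\{i\}$ to $V-i$.
The \emph{average sensitivity} of $\cA$ on $V$ is
\[
  \frac1n\sum_{i\in V}\EM\bigl(\cA(V),\cA(V-i)\bigr).
\]

Kumabe and Yoshida~\cite{KY22} proved that the knapsack problem has a fully polynomial-time randomized approximation scheme (FPRAS) with average sensitivity $O(\epsilon^{-1}\log\epsilon^{-1})$, and that every $(1-\epsilon)$-approximation algorithm has average sensitivity $\Omega(\epsilon^{-1})$.
To our knowledge, these are the best bounds to date.
Their logarithm comes from running the exponential mechanism~\cite{MT07} on about $\epsilon^{-1}$ candidate solutions.
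We ask whether this factor is necessary, and how the answer depends on the number of resources.

\subsection{Our Contributions}

Our first result removes the logarithm, and so matches the lower bound of~\cite{KY22}.

\begin{theorem}\label{thm:one}
For every $\epsilon\in(0,1)$, there is a randomized algorithm for the knapsack problem that runs in $O(n\log n+n\epsilon^{-2})$ time, always outputs a feasible set of value at least $(1-\epsilon)\OPT(V)$, and has average sensitivity at most $48\epsilon^{-1}+3$.
\end{theorem}

The approximation guarantee is also stronger than that of~\cite{KY22}, which holds in expectation.
The algorithm draws a random target slightly below the optimum and reaches it with the shortest possible greedy prefix of the low-value items.
Whether such an item is selected then depends on a single comparison with the target, and the number of candidate solutions plays no role.

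This argument relies on the greedy order, which has no counterpart when $d\ge2$.
A different algorithm shows that the bound nevertheless extends to every dimension.

\begin{theorem}\label{thm:multi}
For every $d\ge1$ and $\epsilon\in(0,1)$, there is a $(1-\epsilon)$-approximation algorithm for the $d$-dimensional knapsack problem with running time $n^{O(d/\epsilon)}$ and average sensitivity $O(d/\epsilon)$.
\end{theorem}

All constants hidden in our asymptotic notation are absolute.
Average sensitivity never exceeds $n$, so the next theorem shows that Theorem~\ref{thm:multi} is optimal in $n$, $d$ and $\epsilon$ simultaneously.

\begin{theorem}\label{thm:lower}
There is a constant $\epsilon_0>0$ such that the following holds for all $n,d\ge1$ and $\epsilon\in(0,\epsilon_0]$.
Every $(1-\epsilon)$-approximation algorithm for the $d$-dimensional knapsack problem, whatever its running time, has average sensitivity $\Omega(\min\{n,d/\epsilon\})$ on some instance with at most $n$ items.
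\end{theorem}

We have not optimized the constants, and the $\epsilon_0$ given by our proof is very small.

When $d=1$ and values are proportional to weights, Kumabe and Yoshida~\cite{KY22} obtain average sensitivity $O(\epsilon^{-1})$ deterministically.
For general values, no deterministic algorithm improves on the trivial bound by more than a constant factor.

\begin{proposition}\label{prop:det}
Let $\alpha\in(0,1]$.
For every deterministic $\alpha$-approximation algorithm for the knapsack problem, there are instances with arbitrarily large $n$ on which its average sensitivity is at least $\alpha(n-1)$.
\end{proposition}

Finally, suppose that the items arrive in a uniformly random order and that we must keep a solution for the items seen so far.
The \emph{recourse} of a step is the size of the symmetric difference between the solutions before and after it.

\begin{corollary}\label{cor:dynamic}
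For every $\epsilon\in(0,1)$, one can maintain a $(1-\epsilon)$-approximate knapsack solution under $n$ random-order arrivals so that every step has expected recourse $O(\epsilon^{-1})$ and takes expected time $O(\epsilon^{-2}\log n)$.
\end{corollary}

The corresponding result in~\cite{KY22} has amortized recourse $O(\epsilon^{-1}\log\epsilon^{-1})$ and update time $O(f_\epsilon+\log n)$, where $f_\epsilon$ is the cost of an exhaustive search.

\subsection{Related Work}

\subsubsection{Knapsack Problem}

Separating items of large and small value, rounding the former and packing the latter greedily goes back to Ibarra and Kim~\cite{IK75}.
For fixed $d$, Frieze and Clarke~\cite{FC84} obtained a polynomial-time approximation scheme by guessing the most valuable items and rounding down a basic solution of a linear program.
Our algorithms choose among solutions of these two classical forms.
Already for $d=2$, Kulik and Shachnai~\cite{KS10} ruled out running times of the form $f(\epsilon)n^{O(1)}$ under a standard assumption of parameterized complexity.
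One should therefore not expect a fully polynomial version of Theorem~\ref{thm:multi}.

\subsubsection{Average Sensitivity}

The notion is due to Murai and Yoshida~\cite{MY19} for network centralities and to Varma and Yoshida~\cite{VY21} for graph algorithms.
A first bound for the knapsack problem, polylogarithmic in $n$ and in an integer capacity, came from a general treatment of dynamic programming~\cite{KY22dp}.
The closest work to ours is~\cite{KY22}.
We borrow from it the use of a randomized value threshold and the observation that the losses caused by single deletions sum to at most the optimum.
Liu, Velegkas, Yoshida and Zhou~\cite{LVYZ24} study packing integer programs under a different notion of stability, Lipschitz continuity in the values, with an approximation factor that depends on the number of constraints.

For constraint satisfaction problems, Fleming and Yoshida~\cite{FY24} derived polynomial sensitivity lower bounds from PCPs, and Yoshida and Zhang~\cite{YZ26} derived linear ones from locally testable codes.
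As in~\cite{YZ26}, our lower bound forces the output to move between distant words of a code.
We need only expander codes~\cite{SS96}, through the known fact that their approximate codewords form well-separated clusters (see, e.g.,~\cite{ABN23}).

\subsubsection{Multiscale Entropy}

The distribution sampled in Theorem~\ref{thm:multi} is a multiscale Gibbs distribution.
Asadi and Abbe~\cite{AA19,AA20} studied such distributions in connection with chaining, and related regularizers are used for metrical task systems~\cite{CL19}.
Our scales are defined by random samples, which we analyze by the double-sampling argument for $\varepsilon$-nets~\cite{HW87}.
What we add is an analysis under item deletion, which changes both the family of solutions and its hierarchy.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic facts.
Sections~\ref{sec:one} and~\ref{sec:multi} prove Theorems~\ref{thm:one} and~\ref{thm:multi}, and can be read independently.
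Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Section~\ref{sec:det} treats deterministic algorithms, and Section~\ref{sec:dynamic} the dynamic setting.

\section{Basic Facts}\label{sec:prelim}

As in~\cite{KY22}, items carry distinct ordered identifiers that are unaffected by deletions, and ties are broken by identifier.
Running times count operations on real numbers, including rounding, $\exp$, $\ln$ and uniform sampling.
We write $[j]=\{1,\dots,j\}$ and $y^+=\max\{y,0\}$.
Inequalities between vectors are coordinatewise, and $\mathbf 1$ is the all-ones vector.

For a set $X$ of items and $x\in\mathbb R^X$, let $v(x)=\sum_i x(i)v(i)$ and $w(x)=\sum_i x(i)w(i)$.
The fractional optimum with budget $b\ge0$ is
\[
  \FOPT(X,b)=\max\{v(x): x\in[0,1]^X,\ w(x)\le b\},
\]
and $\FOPT(X)=\FOPT(X,\mathbf 1)$.
For $d=1$, it is attained by filling the budget in non-increasing order of the \emph{efficiency} $v(i)/w(i)$, with at most one fractional item~\cite{Dan57}.
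In particular, $\OPT(X)\le\FOPT(X)\le2\,\OPT(X)$ when $d=1$.

Call $\phi\colon 2^V\to\mathbb R_{\ge0}$ \emph{$\kappa$-self-bounding} if it is non-decreasing and
$\sum_{i\in X}(\phi(X)-\phi(X-i))\le\kappa\,\phi(X)$ for all $X\subseteq V$.
The following argument is given for $\FOPT$ in~\cite{KY22}.

\begin{lemma}\label{lem:self}
Let $c\in\mathbb R_{\ge0}^V$, and let $\mathcal P\subseteq[0,1]^V$ be nonempty, compact, and closed under setting a coordinate to zero.
Then $\phi(X)=\max\{c\cdot x: x\in\mathcal P,\ \operatorname{supp}x\subseteq X\}$ is $1$-self-bounding.
\end{lemma}
\begin{proof}
Monotonicity is clear.
If $x$ attains $\phi(X)$, then setting $x(i)$ to zero shows that $\phi(X)-\phi(X-i)\le c(i)x(i)$.
Sum over $i$.
\end{proof}

Our algorithms need rough estimates of parameters such as $\OPT(V)$, and these estimates should seldom change under a deletion.
For $\xi\in[0,1]$ and $y>0$, let $\rnd{y}$ be the largest number of the form $2^{j+\xi}$, $j\in\mathbb Z$, that is at most $y$.
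Thus $y/2<\rnd y\le y$.
Set $\rnd0=0$.

\begin{lemma}\label{lem:scale}
If $\phi$ is $\kappa$-self-bounding, $\phi(V)>0$, and $\xi$ is uniform in $[0,1]$, then
\[
  \sum_{i\in V}\Pr\bigl[\rnd{\phi(V)}\ne\rnd{\phi(V-i)}\bigr]\le2\kappa .
\]
\end{lemma}
\begin{proof}
Let $y_i=1-\phi(V-i)/\phi(V)$, so that $\sum_i y_i\le\kappa$.
If $y_i\le1/2$, then the $i$th probability is $-\log_2(1-y_i)$, which is at most $2y_i$ by convexity.
If $y_i>1/2$, then it is at most $1<2y_i$.
\end{proof}

\section{One Constraint}\label{sec:one}

In this section, $d=1$ and we prove Theorem~\ref{thm:one}.

\subsection{Technical Overview and Algorithm Description}

Call an item \emph{large} if its value exceeds $\epsilon B$, where $B$ is an estimate of the optimum, and \emph{small} otherwise.
A feasible set contains $O(\epsilon^{-1})$ large items, so we can afford to replace all of them after every deletion.
Only the set of small items has to be stable.

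The algorithm of~\cite{KY22} first makes a stable choice of large items and then fills the remaining capacity.
Algorithm~\ref{alg:one} instead decides on the small items first.
It considers the best value $f(j)$ obtainable from the large items and the $j$ most efficient small items, and stops at the first $j$ for which $f(j)$ reaches a random target.

\begin{algorithm}[ht]
\caption{An FPRAS with average sensitivity $O(\epsilon^{-1})$}\label{alg:one}
Sample $\xi$ and $\theta$ independently and uniformly from $[0,1]$\;
Let $B=\rnd{\FOPT(V)/2}$, $h=\epsilon^2B$, and $L=\{i\in V: v(i)>\epsilon B\}$\;
Let $\bar v(i)=h\lfloor v(i)/h\rfloor$ for $i\in L$\;
Number the items of $V\setminus L$ as $1,\dots,m$ in non-increasing order of efficiency\;
For $0\le j\le m$, define $f(j)=\max\{\bar v(R)+\FOPT([j],1-w(R)): R\subseteq L,\ w(R)\le1\}$\;
Let $t$ be the least $j$ with $f(j)\ge f(m)-\theta\epsilon B$, and let $R$ attain $f(t)$\;
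\Return $R\cup\{j\in[m]: j<t\}$\;
\end{algorithm}

The function $f$ is non-decreasing, and the choice of $B$ gives
\begin{equation}\label{eq:B-one}
  B\le\OPT(V)\le\FOPT(V)<4B .
\end{equation}
In particular, a feasible set has at most $4\epsilon^{-1}$ large items.

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:one-approx}
For all $\xi$ and $\theta$, the output of Algorithm~\ref{alg:one} is feasible and has value at least $(1-3\epsilon)\OPT(V)$.
\end{lemma}
\begin{proof}
If $t=0$, the output is the feasible set $R$, whose value is at least $f(0)$.
Suppose that $t\ge1$, and let $b=1-w(R)$.
By the minimality of $t$,
\[
  \bar v(R)+\FOPT([t],b)=f(t)>f(t-1)\ge\bar v(R)+\FOPT([t-1],b).
\]
Hence the greedy fractional solution on $[t]$ with budget $b$ uses a positive amount of item $t$.
It therefore contains all of $[t-1]$, so the output is feasible.
The value of the output is at least $\bar v(R)+v([t])-v(t)\ge f(t)-\epsilon B$.

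In both cases the value is at least $f(m)-2\epsilon B$.
Every large item satisfies $\bar v(i)\ge v(i)-h\ge(1-\epsilon)v(i)$, so $f(m)\ge(1-\epsilon)\OPT(V)$.
Now apply~\eqref{eq:B-one}.
\end{proof}

\subsection{Average Sensitivity}

\begin{lemma}\label{lem:one-sens}
Let $S$ and $S^i$ be the outputs of Algorithm~\ref{alg:one} on $V$ and $V-i$ with the same $\xi$ and $\theta$.
However the maximizers $R$ are chosen,
\[
  \frac1n\sum_{i\in V}\E|S\triangle S^i|\le16\epsilon^{-1}+3 .
\]
\end{lemma}
\begin{proof}
When deleting $i$ changes $B$, we use $|S\triangle S^i|\le n$.
By Lemmas~\ref{lem:self} and~\ref{lem:scale}, these events contribute at most $2$ to the average.

Fix $\xi$, and let $I$ be the set of items whose deletion preserves $B$.
For $i\in I$, the two runs classify, round and order their common items in the same way.
The large items contribute at most $8\epsilon^{-1}$ to $|S\triangle S^i|$, and $i$ itself at most $1$.

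Keep the numbering of the run on $V$, and define $f^i(j)$ as $f(j)$ with $L-i$ and $[j]-i$ in place of $L$ and $[j]$.
For a small item $j\ne i$,
\[
  j\in S\iff\theta\epsilon B<f(m)-f(j),
  \qquad
  j\in S^i\iff\theta\epsilon B<f^i(m)-f^i(j).
\]
Since $f^i\le f$, it follows that
\[
  \Pr_\theta[j\in S\triangle S^i]\le\frac{(f(m)-f^i(m))+(f(j)-f^i(j))}{\epsilon B}.
\]
Apply Lemma~\ref{lem:self} to the feasible vectors that are integral on $L$ and supported on $L\cup[j]$, with objective $\bar v$ on $L$ and $v$ elsewhere.
This gives $\sum_{i\in V}(f(j)-f^i(j))\le f(j)\le\FOPT(V)<4B$ for every $j$.
Hence $\sum_{i\in I-j}\Pr_\theta[j\in S\triangle S^i]\le8\epsilon^{-1}$ for every small item $j$.
Summing over the at most $n$ small items and dividing by $n$ gives a further contribution of at most $8\epsilon^{-1}$.
\end{proof}

\subsection{Time Complexity}\label{sec:time}

For each integer $0\le s\le4\epsilon^{-2}$, let $R_s$ be a lightest feasible subset of $L$ with $\bar v(R_s)=sh$.
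Indices for which no such set exists are ignored.
The usual dynamic program computes this table in $O(\epsilon^{-2})$ time per large item, with the sets stored as linked lists that share their tails.
We keep the small items in a balanced search tree, ordered by efficiency and augmented with subtree sums of values and weights.
Each number $c_s=sh+\FOPT([m],1-w(R_s))$ can then be found in $O(\log n)$ time.

By the greedy rule, $\FOPT([j],b)=\min\{v([j]),\FOPT([m],b)\}$, and so
\[
  f(j)=\max_s\min\{sh+v([j]),\,c_s\}.
\]
Let $T=\max_s c_s-\theta\epsilon B$, and let $s^*$ be the largest $s$ with $c_s\ge T$.
Then $t$ is the least $j$ with $s^*h+v([j])\ge T$, and one more scan of the table finds $R$.
Thus $t$ and $R$ are obtained from the table and the tree in $O(\epsilon^{-2}\log n)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Run Algorithm~\ref{alg:one} with $\epsilon/3$ in place of $\epsilon$, and apply Lemmas~\ref{lem:one-approx} and~\ref{lem:one-sens}.
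Computing $B$ and building the table and the tree takes $O(n\log n+n\epsilon^{-2})$ time.
\end{proof}

\section{General Case}\label{sec:multi}

In this section, we prove Theorem~\ref{thm:multi}.
We fix a parameter $\epsilon\in(0,1/4]$.

\subsection{Technical Overview}

An item is now large if its value exceeds $\epsilon B/d$, and again only the small items have to be chosen stably.
In place of greedy prefixes we use a family of VC dimension at most $d$, obtained by rounding down optimal fractional solutions.

The family can have $n^{\Theta(d)}$ members, so the usual analysis of the exponential mechanism loses a factor $d\log n$.
We therefore choose a member in stages.
Stage $k$ decides on a random sample of about $8^kd$ items.
There are only $2^{O(kd)}$ options at this stage, and members that agree on the sample differ in $O(k8^{-k}n)$ items.
Later stages may thus be more accurate and less stable, since a change there affects few items.

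One difficulty remains.
A deletion can make new members of the family feasible, and so can \emph{increase} the log-partition function of our distribution.
Self-bounding arguments control only decreases.
To handle this, we first discard each item with a random probability $t\le\epsilon$.
The expected net increase under single deletions is then essentially a derivative in $t$, and its average over $t$ telescopes.

\subsection{Extreme Sets}

Let $X$ consist of items $i_1,i_2,\dots$, listed by identifier.
For $z\in\mathbb R^X$, write $z\succ0$ if $z\neq 0$ and the first nonzero entry of $(v(z),z(i_1),z(i_2),\dots)$ is positive.
For $z\ne0$, exactly one of $z\succ0$ and $-z\succ0$ holds, and the relation is preserved by positive linear combinations.
An \emph{improvement} of $C\subseteq X$ in $X$ is a vector $z\in\mathbb R^X$ with
\[
  z\succ0,\qquad w(z)\le0,\qquad z\le0\text{ on }C,\qquad z\ge0\text{ on }X\setminus C .
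\]
We call $C$ \emph{extreme} in $X$ if it has no improvement, and write $\cH(X)$ for the family of extreme sets.
Extreme sets need not be feasible.

\begin{lemma}\label{lem:extreme}
For every set $X$ of items, the following hold.
\begin{enumerate}
\item[(a)] If $X'\subseteq X$, then $\cH(X')=\{C\cap X': C\in\cH(X)\}$.
\item[(b)] $|\cH(X)|\le\bigl(e(1+|X|/d)\bigr)^d$.
\item[(c)] If all values in $X$ are at most $\beta$, then for every $b\ge0$ there is $C\in\cH(X)$ with $w(C)\le b$ and $v(C)\ge\FOPT(X,b)-d\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An improvement of $C\cap X'$ in $X'$, padded with zeros, is an improvement of $C$ in $X$.
So the restriction of an extreme set is extreme.
For the converse, it suffices to extend $C\in\cH(X')$ to $X'\cup\{j\}$ for one new item $j$.
Suppose that $C$ and $C\cup\{j\}$ have improvements $z$ and $z'$ in $X'\cup\{j\}$.
Neither vanishes at $j$, since $C$ is extreme in $X'$, so $z(j)>0>z'(j)$.
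Then $z(j)z'-z'(j)z$ vanishes at $j$ and gives an improvement of $C$ in $X'$, a contradiction.

(b) Any set $Y\subseteq X$ of $d+1$ items supports a vector $z\succ0$ with $w(z)=0$, by linear dependence.
This vector improves every $C$ with $C\cap Y=\{i: z(i)<0\}$.
Hence $\cH(X)$ shatters no set of size $d+1$.
The Sauer--Shelah lemma~\cite{Sau72} gives $|\cH(X)|\le\sum_{j\le d}\binom{|X|}{j}\le\binom{|X|+d}{d}$, which implies the claim.

(c) Choose $x\in[0,1]^X$ with $w(x)\le b$ so that $(v(x),x(i_1),x(i_2),\dots)$ is lexicographically largest, and let $C=\{i: x(i)=1\}$.
If $x$ had $d+1$ fractional coordinates, adding a small positive multiple of the vector from (b) would contradict the choice of $x$.
So $v(C)\ge\FOPT(X,b)-d\beta$.
Adding a small positive multiple of an improvement of $C$ would give the same contradiction, so $C$ is extreme.
\end{proof}

Since $\FOPT$ can exceed $\OPT$ by a factor growing with $d$, we estimate the optimum by
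\[
  \phi(X)=\max\Bigl\{v(R)+\FOPT\bigl(\{j\in X: v(j)\le v(R)/d\}\bigr): R\subseteq X\text{ feasible},\ |R|\le d\Bigr\}.
\]

\begin{lemma}\label{lem:phi}
The function $\phi$ is $(d+1)$-self-bounding, and $\OPT(X)\le\phi(X)\le3\,\OPT(X)$.
\end{lemma}
\begin{proof}
Clearly $\phi$ is non-decreasing.
Let $R$ attain $\phi(X)$.
Deleting one of the at most $d$ items of $R$ loses at most $\phi(X)$.
For the other deletions we can keep $R$, so their losses sum to at most $\phi(X)$ by Lemma~\ref{lem:self}.

By Lemma~\ref{lem:extreme}(c), the fractional term is at most $\OPT(X)+v(R)$, which gives the upper bound.
For the lower bound, take as $R$ the $d$ most valuable items of an optimal solution, or all of them if there are fewer.
Its other items have value at most $v(R)/d$.
\end{proof}

\subsection{Algorithm Description}

Algorithm~\ref{alg:multi} gives the procedure; the sets $S_U(C)$ and the distribution $\mu_U$ in its last line are defined below.

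\begin{algorithm}[ht]
\caption{An approximation scheme with average sensitivity $O(d/\epsilon)$}\label{alg:multi}
Sample $\xi\in[0,1]$, $t\in[0,\epsilon]$, and $u(i),s(i)\in[0,1]$ for all $i\in V$, uniformly and independently\;
Let $B=\rnd{\phi(V)/3}$, $N=\rnd{2|V|}$, and $L=\{i\in V: v(i)>\epsilon B/d\}$\;
Let $K$ be the least positive integer with $8^Kd\ge N$\;
Let $Q_0=\emptyset$ and $Q_k=\{i\in V: u(i)\le8^kd/N\}$ for $k\in[K]$\;
Let $U=U_t=\{i\in V: s(i)>t\}$\;
Sample $C\sim\mu_U$ and \Return $S_U(C)$\;
\end{algorithm}

We have $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_K=V$ and
\begin{equation}\label{eq:B-multi}
  B\le\OPT(V)<6B,\qquad n<N\le2n,\qquad \E_u|Q_k|\le8^kd .
\end{equation}
In particular, a feasible set has at most $6d/\epsilon$ items in $L$.

Fix $\xi$ and $u$.
The following definitions apply to every $U\subseteq V$.
The \emph{candidates} $\cC(U)$ are the feasible members of $\cH(U\setminus L)$.
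For $C\in\cC(U)$, let $S_U(C)$ be a most valuable feasible set of the form $C\cup R$ with $R\subseteq U\cap L$, and let $g_U(C)$ be its value.
Applying Lemma~\ref{lem:extreme}(c) to $U\setminus L$, with the budget left by the large items of an optimal solution, shows that $\cC(U)\ne\emptyset$ and
\begin{equation}\label{eq:best}
  \max_{C\in\cC(U)}g_U(C)\ge\OPT(U)-\epsilon B .
\end{equation}

Partition $\cC(U)$ into \emph{level-$k$ cells} according to the intersection with $Q_k$.
The cells form a tree whose root, at level $0$, is $\cC(U)$ and whose leaves, at level $K$, are single candidates.
Put
\[
  a_k=2^{-k}\epsilon B/d,\qquad \tau_k=a_k+\dots+a_K\qquad(k\in[K]).
\]
Set $F_K(\{C\})=g_U(C)$, and for a level-$(k-1)$ cell $A$ set
\[
  F_{k-1}(A)=\tau_k\ln\sum_{A'}\exp\bigl(F_k(A')/\tau_k\bigr),
\]
where $A'$ ranges over the children of $A$.
Write $F(U)=F_0(\cC(U))$.
To sample from $\mu_U$, start at the root and move from a level-$(k-1)$ cell $A$ to its child $A'$ with probability $\exp((F_k(A')-F_{k-1}(A))/\tau_k)$, until a leaf is reached.
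Every candidate has positive probability.

\subsection{Approximation Ratio}

For a distribution $\mu$ on candidates, let $\mu[C]_k$ be the probability of the level-$k$ cell containing $C$.
Let $H$ denote Shannon entropy with natural logarithms, and define
\[
  \Lambda=\epsilon B\sum_{k=1}^K2^{-k}\ln\bigl(e(1+|Q_k|/d)\bigr).
\]
By~\eqref{eq:B-multi} and Jensen's inequality,
\begin{equation}\label{eq:Lambda}
  \E_u\Lambda\le\epsilon B\sum_{k\ge1}2^{-k}\ln(2e\cdot8^k)\le6\epsilon B .
\end{equation}

\begin{lemma}\label{lem:gibbs}
For every $U\subseteq V$ and $C\in\cC(U)$,
\begin{equation}\label{eq:pointwise}
  F(U)=g_U(C)-\sum_{k=1}^Ka_k\ln\mu_U[C]_k .
\end{equation}
Moreover, for $C\sim\mu_U$,
\begin{equation}\label{eq:entropy}
  \OPT(U)-\epsilon B\le F(U)=\E g_U(C)+\sum_{k=1}^Ka_kH(C\cap Q_k)\le\E g_U(C)+\Lambda\le\OPT(U)+\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
If $A_k$ is the level-$k$ cell containing $C$, then
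\[
  F_k(A_k)-F_{k-1}(A_{k-1})=\tau_k\bigl(\ln\mu_U[C]_k-\ln\mu_U[C]_{k-1}\bigr).
\]
Summing over $k$ and using $\mu_U[C]_0=1$ gives~\eqref{eq:pointwise}.
Thus $F(U)\ge g_U(C)$ for every candidate, and~\eqref{eq:best} gives the first inequality in~\eqref{eq:entropy}.
The equality is the expectation of~\eqref{eq:pointwise}.
By Lemma~\ref{lem:extreme}(a) and~(b), the set $C\cap Q_k$ takes at most $(e(1+|Q_k|/d))^d$ values, so the entropy terms sum to at most $\Lambda$.
The last inequality holds because $S_U(C)$ is feasible.
\end{proof}

\begin{lemma}\label{lem:multi-approx}
Algorithm~\ref{alg:multi} is a $(1-8\epsilon)$-approximation algorithm.
\end{lemma}
\begin{proof}
Fix $\xi$.
Each item lies in $U_t$ with probability at least $1-\epsilon$, so $\E\OPT(U_t)\ge(1-\epsilon)\OPT(V)$.
By~\eqref{eq:Lambda} and~\eqref{eq:entropy}, the expected value of the output is at least $\E\OPT(U_t)-7\epsilon B$.
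Finally, $B\le\OPT(V)$.
\end{proof}

\subsection{Average Sensitivity}

We keep $\xi$ fixed until the proof of Theorem~\ref{thm:multi}.
We first convert a bound on likelihood ratios into a bound on the earth mover's distance.

\begin{lemma}\label{lem:transport}
Let $\nu$ and $\mu$ be distributions on $\cC(U)$, where $\mu$ has full support.
Suppose that every level-$k$ cell has Hamming diameter at most $r_k$.
For $C\sim\nu$, let $\ell_k=\ln(\nu[C]_k/\mu[C]_k)$ and $Y=\sum_{k=1}^Ka_k\ell_k$.
Then
\[
  \EM(\nu,\mu)\le\frac{2d}{\epsilon B}\cdot\E[Y^+]\cdot\sum_{k=0}^{K-1}4^kr_k .
\]
\end{lemma}
\begin{proof}
Let $\delta_k$ be the total variation distance between the distributions that $\nu$ and $\mu$ induce on the level-$k$ cells.
Fix $k\in[K]$, and let $A$ be the union of the level-$k$ cells on which $\nu$ exceeds $\mu$.
We use the inequality $\ell\ge1-e^{-\ell}$ twice.
For $j\ge k$, the set $A$ is a union of level-$j$ cells, so
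\[
  \E[\ell_j1_A]\ge\E[(1-e^{-\ell_j})1_A]\ge\nu(A)-\mu(A)=\delta_k .
\]
For $j<k$, we have $\E[\ell_j1_A]\ge-\E[(e^{-\ell_j}-1)^+]\ge-\delta_j$.
Therefore
\[
  \E[Y^+]\ge\E[Y1_A]\ge a_k\delta_k-\sum_{j<k}a_j\delta_j .
\]
Induction on $k$ gives $a_k\delta_k\le2^{k-1}\E[Y^+]$, that is, $\delta_k\le\frac{2d}{\epsilon B}4^{k-1}\E[Y^+]$.

Now couple $\nu$ and $\mu$ from the leaves upwards, matching as much of the remaining mass as possible inside each cell.
After level $k$, the mass matched inside a level-$k$ cell is the smaller of its two probabilities, so the total unmatched mass is $\delta_k$.
Thus at most $\delta_k$ mass is matched at level $k-1$, and it moves a distance of at most $r_{k-1}$.
Hence $\EM(\nu,\mu)\le\sum_{k=1}^K\delta_kr_{k-1}$.
\end{proof}

To describe the diameters, define for $X\subseteq V$
\begin{align*}
  r(X)&=\max\{|C\triangle C'|: C,C'\in\cH(V\setminus L),\ C\cap X=C'\cap X\},\\
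  \rho(X)&=\sum_{k=0}^{K-1}4^kr(Q_k\cap X).
\end{align*}
Both functions are non-increasing in $X$.
By Lemma~\ref{lem:extreme}(a), each member of $\cC(U)$ extends to a member of $\cH(V\setminus L)$.
So the level-$k$ cells of $\cC(U)$ have diameter at most $r(Q_k\cap U)$.

Next we consider a single deletion.
For $i\in U\subseteq V$, with $C\sim\mu_U$, define
\begin{align*}
  D_i(U)&=v(i)\Pr[i\in S_U(C)]+\sum_{k=1}^Ka_k\bigl(H(C\cap Q_k)-H((C-i)\cap Q_k)\bigr),\\
  \Delta_i(U)&=F(U-i)-F(U),\\
  y_i(U)&=2D_i(U)+\Delta_i(U).
\end{align*}

\begin{lemma}\label{lem:deletion}
We have $D_i(U)\ge0$, $y_i(U)\ge0$, and $\sum_{i\in U}D_i(U)\le F(U)$.
If $\nu$ is the distribution of $C-i$ for $C\sim\mu_U$, then
\[
  \EM(\nu,\mu_{U-i})\le\frac{2d}{\epsilon B}\,y_i(U)\,\rho(U-i).
\]
\end{lemma}
\begin{proof}
The $k$th entropy difference in $D_i(U)$ is zero if $i\notin Q_k$.
Otherwise it is the entropy of the bit $1_{i\in C}$ conditioned on all the other bits of $C\cap Q_k$.
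By the chain rule, and because conditioning does not increase entropy, these differences sum over $i$ to at most $H(C\cap Q_k)$; this is Han's inequality.
The equality in~\eqref{eq:entropy} now gives $\sum_iD_i(U)\le F(U)$.

If $C\in\cC(U)$, then $C-i\in\cC(U-i)$ by Lemma~\ref{lem:extreme}(a), so $\nu$ is a distribution on $\cC(U-i)$.
Since $S_U(C)-i$ is feasible, we also have $g_U(C)-g_{U-i}(C-i)\le v(i)1_{i\in S_U(C)}$.
Apply~\eqref{eq:pointwise} to $(U,C)$ and to $(U-i,C-i)$ to obtain
\[
  Y:=\sum_{k=1}^Ka_k\ln\frac{\nu[C-i]_k}{\mu_{U-i}[C-i]_k}\le Z+\Delta_i(U),
  \quad\text{where}\quad
  Z=v(i)1_{i\in S_U(C)}+\sum_{k=1}^Ka_k\ln\frac{\nu[C-i]_k}{\mu_U[C]_k}.
\]
Candidates that agree on $Q_k$ still agree after $i$ is removed.
Hence $\nu[C-i]_k\ge\mu_U[C]_k$ and $Z\ge0$.
Also, $\E Z=D_i(U)$.

The expectation of $Y$ is a positive combination of relative entropies, so $D_i(U)+\Delta_i(U)\ge\E Y\ge0$.
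Together with $D_i(U)\ge0$, this gives $\Delta_i(U)^+\le D_i(U)+\Delta_i(U)$.
Therefore
\[
  0\le\E[Y^+]\le D_i(U)+\Delta_i(U)^+\le y_i(U).
\]
Apply Lemma~\ref{lem:transport} to $\cC(U-i)$.
\end{proof}

We must now average the product $y_i(U_t)\rho(U_t-i)$, whose factors are dependent.
To separate them, let
\[
  P=\{i\in V: s(i)>1/2\}.
\]
This set is independent of $u$ and $t$, and it is always contained in $U_t$.

\begin{lemma}\label{lem:diameter}
We have $\E\rho(P)\le96n$ and $\E[\Lambda\rho(P)]\le6\epsilon B\cdot96n$.
\end{lemma}
\begin{proof}
Fix $1\le k<K$, and let $p=8^kd/N<1$ and $X=Q_k\cap P$.
Let $T$ be a symmetric difference attaining $r(X)$, chosen as a function of $X$.
It is disjoint from $X$.
Given $X$, an item outside $X$ lies in $Q_k$ with probability $(p/2)/(1-p/2)\ge p/2$.
Hence $\E r(X)\le(2/p)\E|T\cap Q_k|$.

Now condition on $Q_k$ instead.
The set $T\cap Q_k$ is disjoint from $P$ and belongs to the family $\mathcal T$ of symmetric differences of two members of $\cH(Q_k\setminus L)$.
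Therefore
\[
  \E\bigl[2^{|T\cap Q_k|}\bigm|Q_k\bigr]\le\sum_{T'\in\mathcal T}2^{|T'|}\Pr[T'\cap P=\emptyset]=|\mathcal T|\le\bigl(e(1+|Q_k|/d)\bigr)^{2d}.
\]
Two applications of Jensen's inequality give $\E|T\cap Q_k|\le2d\log_2(e(1+8^k))\le6d(k+1)$.
With $N\le2n$, we get
\[
  \E r(Q_k\cap P)\le24(k+1)8^{-k}n .
\]
This bound is trivially true for $k=0$ as well.
Thus $\E\rho(P)\le24n\sum_{k\ge0}(k+1)2^{-k}=96n$.

Harris's inequality~\cite{Har60} states that, for independent real random variables, a bounded coordinatewise non-decreasing function and a bounded coordinatewise non-increasing function have nonpositive covariance.
For fixed $P$, the quantity $\rho(P)$ is non-decreasing in each $u(i)$, while $\Lambda$ is non-increasing in each $u(i)$ and does not depend on $P$.
So $\E[\Lambda\rho(P)]\le\E\Lambda\cdot\E\rho(P)$, and~\eqref{eq:Lambda} completes the proof.
\end{proof}

The next lemma is where the random discarding rate is used.

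\begin{lemma}\label{lem:telescope}
We have $\E\sum_{i\in U_t}y_i(U_t)\rho(U_t-i)=O(nB)$, where the expectation is over $u$, $s$ and $t$.
\end{lemma}
\begin{proof}
First fix $u$, so that $F$, $y_i$ and $\rho$ are deterministic set functions.
Let $c_t=2/(1-2t)\le4$.
Given $t$ and $U_t$, an item $i\in U_t$ lies outside $P$ with probability $(1/2-t)/(1-t)\ge1/c_t$.
In that case $P\subseteq U_t-i$, and so $\rho(U_t-i)\le\rho(P)$.
Since $y_i\ge0$, we obtain
\begin{equation}\label{eq:decouple}
  \E\sum_{i\in U_t}y_i(U_t)\rho(U_t-i)\le\E\Bigl[\rho(P)\cdot c_t\sum_{i\in U_t\setminus P}\bigl(2D_i(U_t)+\Delta_i(U_t)\bigr)\Bigr].
\end{equation}
By Lemma~\ref{lem:deletion}, \eqref{eq:entropy} and~\eqref{eq:B-multi},
\[
  c_t\sum_{i\in U_t\setminus P}2D_i(U_t)\le8F(U_t)\le48B+8\Lambda .
\]

For the other term, condition on $P$.
For each fixed $t$, the items outside $P$ belong to $U_t$ independently with probability $1-2t$.
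Thus $G(t)=\E[F(U_t)\mid P]$ is a polynomial in $t$.
Differentiating with respect to each item's inclusion probability gives
\[
  G'(t)=2\sum_{i\in V\setminus P}\E\bigl[F(U_t-i)-F(U_t\cup\{i\})\bigm|P\bigr]
       =c_t\,\E\Bigl[\sum_{i\in U_t\setminus P}\Delta_i(U_t)\Bigm|P\Bigr].
\]
By~\eqref{eq:entropy}, we have $G(0)=F(V)\ge\OPT(V)-\epsilon B$ and $G(\epsilon)\le\OPT(V)+\Lambda$.
The average of $G'(t)$ over $t\in[0,\epsilon]$ is therefore at most $B+\Lambda/\epsilon$.

Since $8\le2/\epsilon$, the right-hand side of~\eqref{eq:decouple} is at most $(49B+3\Lambda/\epsilon)\E_P\rho(P)$.
By Lemma~\ref{lem:diameter}, the expectation of this quantity over $u$ is at most $67\cdot96\,nB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Run Algorithm~\ref{alg:multi} on $V$ and on $V-i$ with the same $\xi$, $t$, $u$ and $s$.
The function $X\mapsto2|X|$ is $1$-self-bounding.
By Lemmas~\ref{lem:scale} and~\ref{lem:phi}, the events in which $B$ or $N$ changes contribute at most $2(d+1)+2$ to the average sensitivity.

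Otherwise the two runs sample $C\sim\mu_{U_t}$ and $C'\sim\mu_{U_t-i}$, respectively.
If $i\notin U_t$, their outputs have the same distribution.
If $i\in U_t$, their outputs differ in at most $12d/\epsilon+1+|(C-i)\triangle C'|$ items, and we couple $C-i$ with $C'$ by Lemma~\ref{lem:deletion}.
For each $\xi$, the contribution of these cases to the average sensitivity is at most
\[
  \frac{12d}{\epsilon}+1+\frac1n\cdot\frac{2d}{\epsilon B}\,\E\sum_{i\in U_t}y_i(U_t)\rho(U_t-i),
\]
which is $O(d/\epsilon)$ by Lemma~\ref{lem:telescope}.

It remains to bound the running time.
By duality, $\FOPT(X)$ is the minimum over $\lambda\in\mathbb R^d_{\ge0}$ of $\lambda\cdot\mathbf 1+\sum_{j\in X}(v(j)-\lambda\cdot w(j))^+$.
The minimum is attained at a vertex of an arrangement of at most $n+d$ hyperplanes, so $\phi(V)$ can be computed in $n^{O(d)}$ time.
The conditions on an improvement other than $z\succ0$ define a pointed cone in $\mathbb R^X$ by $|X|+d$ inequalities.
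An improvement exists if and only if one of the $n^{O(d)}$ extreme rays of this cone satisfies $z\succ0$, and these rays can be enumerated by linear algebra.
By Lemma~\ref{lem:extreme}(a) and~(b), we can therefore list $\cH(U\setminus L)$ in $n^{O(d)}$ time, adding one item at a time and testing both extensions of each set.
Each $S_U(C)$ is found by trying all sets of at most $6d/\epsilon$ large items, and $\mu_U$ is computed in one pass over the tree.
The total time is $n^{O(d/\epsilon)}$.

Replacing $\epsilon$ by $\epsilon/8$ and applying Lemma~\ref{lem:multi-approx} proves the theorem.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}.
The instance consists of $m$ gadgets.
Each offers a choice between one valuable item and $q$ unit items, and deleting one unit item reverses which choice is better.
Further constraints require the vector of choices to satisfy most parity checks of a code.
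An algorithm that follows the preferences of the gadgets must then often change a constant fraction of its choices at once.

A \emph{check} is a set $J\subseteq[m]$, and $z\in\{0,1\}^m$ \emph{violates} it if $\sum_{k\in J}z_k$ is odd.
We write $|z|$ for the Hamming weight and $\oplus$ for addition modulo $2$.
The next lemma is the standard random construction of an expander code~\cite{SS96}; we include a proof to fix the parameters.

\begin{lemma}\label{lem:code}
Let $\gamma=10^{-5}$, and let $m$ be $1$ or even.
There is a list of at most $m/2$ checks, each of size between $2$ and $10$, such that each coordinate lies in at most $5$ checks and every $z$ with $|z|\le\gamma m$ violates at least $|z|$ checks.
\end{lemma}
\begin{proof}
For $m=1$, take the empty list.
Otherwise give each coordinate $5$ sockets and each of $m/2$ checks $10$ sockets, and match the two kinds of sockets uniformly at random.
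A check consists of the coordinates matched to it an odd number of times.
Its size is even, and we discard it if it is empty.

Fix a set of $j$ coordinates, $1\le j\le\gamma m$, and reveal the partners of its $5j$ sockets one by one.
Each step hits a previously hit check with conditional probability at most $50j/(5m-5j)\le20j/m$.
The probability that some such set has at least $2j$ of these repeats is at most
\[
  \sum_{1\le j\le\gamma m}\Bigl(\frac{em}{j}\Bigr)^j2^{5j}\Bigl(\frac{20j}{m}\Bigr)^{2j}\le\sum_{j\ge1}(12800\,e\gamma)^j<1 .
\]
A set with fewer than $2j$ repeats hits more than $5j-4j=j$ checks exactly once, and its indicator vector violates all of them.
\end{proof}

Fix such a list and an integer $q\ge q_0:=320/\gamma$.
For each $k\in[m]$, the ground set contains an item $b_k$ of value $q-\frac12$ and a group $G_k$ of $q$ items of value $1$.
For a set $S$ of items, put $\lambda_{k,1}(S)=1_{b_k\in S}$ and $\lambda_{k,0}(S)=|S\cap G_k|/q$.
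The constraints are
\begin{align}
  \lambda_{k,0}(S)+\lambda_{k,1}(S)&\le1 &&\text{for every }k\in[m],\label{eq:gadget}\\
  \sum_{k\in J}\lambda_{k,\omega_k}(S)&\le|J|-1 &&\text{for every check $J$ and every $\omega\in\{0,1\}^J$ of odd weight.}\label{eq:check}
\end{align}
After division by their right-hand sides, these are knapsack constraints with weights in $[0,1]$.
There are at most $257m$ of them, and just one if $m=1$.

For a feasible set $S$, define $z(S)\in\{0,1\}^m$ by $z(S)_k=\lambda_{k,1}(S)$, and let
\[
  \eta_k(S)=q\bigl(1-\lambda_{k,0}(S)-\lambda_{k,1}(S)\bigr)\ge0,\qquad \eta(S)=\sum_k\eta_k(S).
\]
Then
\begin{equation}\label{eq:value}
  v(S)=qm-\tfrac12|z(S)|-\eta(S).
\end{equation}
Call $S$ \emph{full} if it is feasible and $\eta(S)\le\gamma qm/40$.
On full sets, most coordinates of $z(S)$ can be recovered by functions that vary very slowly.

\begin{lemma}\label{lem:decode}
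There are functions $\psi_1,\dots,\psi_m$ from sets of items to $[0,1]$ such that
$|\psi_k(S)-\psi_k(S')|\le\frac{2}{\gamma qm}|S\triangle S'|$ for all $k$, $S$ and $S'$, and
$\sum_k|\psi_k(S)-z(S)_k|\le\gamma m/4$ for every full $S$.
\end{lemma}
\begin{proof}
For feasible $S$, constraint~\eqref{eq:gadget} implies $\lambda_{k,z(S)_k}(S)=1-\eta_k(S)/q$.
If $z(S)$ violates a check $J$, then~\eqref{eq:check} gives $\sum_{k\in J}\eta_k(S)\ge q$.
So if $S$ is full, $z(S)$ violates at most $5\eta(S)/q\le\gamma m/8$ checks.

For full $S$ and $S'$, the vector $z(S)\oplus z(S')$ thus violates at most $\gamma m/4$ checks.
By Lemma~\ref{lem:code}, its weight is either at most $\gamma m/4$ or more than $\gamma m$.
By the triangle inequality, the first alternative is an equivalence relation on full sets.
Sets in different classes satisfy
\begin{equation}\label{eq:separated}
  |S\triangle S'|\ge q\,|z(S)\oplus z(S')|-\eta(S)-\eta(S')\ge\gamma qm/2 .
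\end{equation}
Choose a representative of each class, and for full $S$ let $\hat z(S)$ be the vector $z$ of the representative of its class.
Define
\[
  \psi_k(S)=\min\Bigl\{1,\ \frac{2}{\gamma qm}\min\{|S\triangle S'|: S'\text{ full},\ \hat z(S')_k=0\}\Bigr\},
\]
where an empty minimum is $+\infty$.
This function has the required Lipschitz constant.
By~\eqref{eq:separated}, it equals $\hat z(S)_k$ when $S$ is full, which gives the second property.
\end{proof}

Choose $x\in\{0,1\}^m$ and items $g_k\in G_k$ uniformly and independently.
Let $V_x$ be the ground set with $g_k$ removed for every $k$ with $x_k=1$.
Fix a $(1-\epsilon)$-approximation algorithm $\cA$, and let $S\sim\cA(V_x)$.

\begin{lemma}\label{lem:correlation}
If $\epsilon q\le1/32$, then
$\sum_{k}\bigl(\E[\psi_k(S)\mid x_k=1]-\E[\psi_k(S)\mid x_k=0]\bigr)\ge m/8$.
\end{lemma}
\begin{proof}
Since $S\subseteq V_x$, we have $\eta_k(S)\ge x_k(1-z(S)_k)$.
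Substituting into~\eqref{eq:value} gives
\begin{equation}\label{eq:agreement}
  v(S)\le qm-\tfrac12|x|-\tfrac12|x\oplus z(S)| .
\end{equation}
Suppose that $z$ violates no check.
Take $b_k$ when $z_k=1$ and all of $G_k\cap V_x$ when $z_k=0$.
This set is feasible, because each sum in~\eqref{eq:check} has a zero term, and it attains equality in~\eqref{eq:agreement}.

The vectors that violate no check form a subspace of $\mathbb F_2^m$ of dimension at least $m/2$.
Hence there is $I\subseteq[m]$ with $|I|\ge m/2$ such that every assignment to $I$ extends to a unique such vector.
The extension $z$ of $x|_I$ is independent of the other bits of $x$, so $\E|x\oplus z|\le m/4$.
It follows that $\E\OPT(V_x)\ge qm-m/4-m/8$.
As $\OPT(V_x)\le qm$, we get
\[
  \E v(S)\ge qm-\tfrac38m-\epsilon qm\ge qm-\tfrac{13}{32}m .
\]

By~\eqref{eq:agreement}, this implies $\E|x\oplus z(S)|\le5m/16$.
By~\eqref{eq:value}, it implies $\E\eta(S)\le m/2$, so Markov's inequality shows that $S$ fails to be full with probability at most $20/(\gamma q)\le1/16$.
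Lemma~\ref{lem:decode} now yields
\[
  \sum_k\E|x_k-\psi_k(S)|\le\frac{5m}{16}+\frac{\gamma m}{4}+\frac{m}{16}\le\frac{7m}{16}.
\]
The $k$th term in the statement equals $1-2\E|x_k-\psi_k(S)|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\epsilon_0=1/(32q_0)$.
If $n<2q_0$, an instance with a single item already has average sensitivity at least $1-\epsilon=\Omega(n)$.
Otherwise let $q=\lfloor\min\{n/2,1/(32\epsilon)\}\rfloor\ge q_0$, and let $m$ be the largest of $1,2,4,\dots$ that is at most $\max\{1,\min\{d/257,n/(2q)\}\}$.
The construction then has at most $2qm\le n$ items and at most $d$ constraints; we repeat a constraint to have exactly $d$.
Also, $qm=\Omega(\min\{n,d/\epsilon\})$.

Let $\sigma$ be the largest average sensitivity of $\cA$ on any possible instance $V_x$.
Changing $x_k$ from $0$ to $1$ deletes $g_k$, so Lemmas~\ref{lem:decode} and~\ref{lem:correlation} give
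\[
  \frac m8\le\frac{2}{\gamma qm}\sum_k\E\bigl[\EM(\cA(V_x),\cA(V_x-g_k))\bigm|x_k=0\bigr].
\]
Given $x_k=0$, the item $g_k$ is uniform in $G_k$ and independent of $V_x$.
The sum on the right therefore equals
\[
  \frac2q\,\E\sum_{k:\,x_k=0}\ \sum_{i\in G_k}\EM\bigl(\cA(V_x),\cA(V_x-i)\bigr)\le\frac2q\cdot2qm\cdot\sigma=4m\sigma .
\]
We conclude that $\sigma\ge\gamma qm/64=\Omega(\min\{n,d/\epsilon\})$.
\end{proof}

\section{Deterministic Algorithms}\label{sec:det}

A randomized algorithm can move gradually between two distant solutions by shifting probability.
A deterministic algorithm has to switch at once, and on a minimal instance almost every deletion triggers the switch.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $M$ be a positive integer.
Take an item $b$ of weight $1$ and value $M$, and a set $T_0$ of more than $M/\alpha$ items, each of weight $1/|T_0|$ and value $1$.
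The only feasible set containing $b$ is $\{b\}$.
On $T_0\cup\{b\}$, the algorithm cannot output $\{b\}$, since $M<\alpha|T_0|$.

Let $T\subseteq T_0$ be inclusion-minimal such that the output $S$ on $V=T\cup\{b\}$ is not $\{b\}$.
Then $S\subseteq T$ and $|S|\ge\alpha\max\{M,|T|\}$.
In particular, $n=|T|+1>\alpha M$, which can be made arbitrarily large.
By minimality, the output on $V-i$ is $\{b\}$ for every $i\in T$.
The average sensitivity on $V$ is therefore at least
\[
  \frac{|T|}{|T|+1}\,(\alpha|T|+1)\ge\alpha|T|=\alpha(n-1).\qedhere
\]
\end{proof}

\section{Application to the Dynamic Setting}\label{sec:dynamic}

Kumabe and Yoshida~\cite{KY22} showed that average sensitivity bounds the recourse under random-order arrivals, provided that the underlying coupling can be computed.
For Algorithm~\ref{alg:one}, the coupling only requires reusing two random numbers.

\begin{proof}[Proof of Corollary~\ref{cor:dynamic}]
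Sample $\xi$ and $\theta$ once, and maintain an output of Algorithm~\ref{alg:one}, with parameter $\epsilon/3$, on the current items.
By Lemma~\ref{lem:one-approx}, it is always a $(1-\epsilon)$-approximation.
Given the set of the first $k$ items, the $k$th arrival is uniform in that set.
Hence its expected recourse is $O(\epsilon^{-1})$ by Lemma~\ref{lem:one-sens}.

We maintain the table and the tree of Section~\ref{sec:time}, and a second tree on all current items, from which $\FOPT$ and $B$ are computed in $O(\log n)$ time.
By Lemma~\ref{lem:scale}, the $k$th arrival changes $B$ with probability at most $2/k$.
In that case we rebuild in $O(k\log k+k\epsilon^{-2})$ time.
Otherwise, we insert the new item into the table in $O(\epsilon^{-2})$ time if it is large, and into the tree in $O(\log n)$ time if it is small.
We then recompute $t$ and $R$ in $O(\epsilon^{-2}\log n)$ time.

Apart from the new item, the old and new prefixes differ by an interval in the efficiency order, and the old and new sets $R$ have $O(\epsilon^{-1})$ items.
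The changes to the solution can thus be listed in expected time $O(\epsilon^{-1}\log n)$.
\end{proof}

\end{document}
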